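\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[The optimal amplitude for suppression of chemotactic explosion]{The optimal flow amplitude for suppression of chemotactic explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Xu showed that a strong enough incompressible flow prevents blow up in the parabolic-elliptic Keller-Segel equation on the torus. We determine how strong the flow has to be, in every dimension $d\ge2$.

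For data of size $N$ in $L^p$, $d/2<p<\infty$, the optimal Lipschitz norm of the flow has order $N^{2p/(2p-d)}$. Randomly alternating shears of this strength give global regularity, while a single concentrated initial density blows up under every flow that is weaker by a constant factor. For $p=2$ the order is $N^2$ in two dimensions and $N^4$ in three. For $p<d$, one deterministic flow of optimal order works for all data in the class.

For bounded data a logarithm appears: the Lipschitz norm needed to keep the density of order $N$ is $N\log N$.
\end{abstract}
\maketitle

\section{Introduction}

Many microorganisms move up the gradient of a chemical that they produce themselves. The standard description of this process is due to Keller and Segel \cite{KS}. Its best known feature is that attraction can overcome diffusion, so that the density becomes infinite in finite time \cite{JL,Na01}. When the organisms are carried by a fluid, the parabolic-elliptic form of the model on $\T^d=\R^d/\Z^d$ is
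\begin{equation}\label{ks}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho+\nabla\cdot(\rho\nabla c)=0,\qquad -\Delta c=\rho-\bar\rho,\qquad \rho(x,0)=\rho_0(x).
\end{equation}
Here $\bar\rho$ is the mean of $\rho$, and $c$ has mean zero. Initial data will always be smooth and nonnegative. By a \emph{flow} we mean a smooth divergence free vector field $u$ on $\T^d\times[0,\infty)$, and its \emph{amplitude} is $\sup_t\|\nabla u(\cdot,t)\|_{L^\infty}$.

Kiselev and Xu \cite{KX} proved that for $d=2,3$ and every $\rho_0$ there is a flow for which the solution of \eqref{ks} is globally regular. They used the relaxation enhancing flows of \cite{CKRZ} and the mixers of Yao and Zlato\v s \cite{YZ}. For $d=2$ and $\|\rho_0\|_{L^2}\le N$, the latter gave the amplitude bound $\exp(CN\log^{3/2}N)$. Hopf and Rodrigo \cite{HR} extended the qualitative result to all dimensions. Iyer, Xu and Zlato\v s \cite{IXZ} showed for $d=2,3$ that any flow with small enough dissipation time will do. Flows with logarithmic dissipation time are now available \cite{BBP,ELM,Me}, and inserting them into the explicit threshold of \cite{IXZ} leads to amplitudes of order $N^3\log N$ for $d=2$ and $N^5\log N$ for $d=3$. Suppression has also been proved for shear flows \cite{BH,He}, for a strain flow in the plane \cite{HT}, and for velocities that are white in time \cite{FGL,KT}. We know of no earlier result that identifies the least amplitude needed among all flows.

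Our main result finds this amplitude up to a constant factor.

\begin{thm}\label{main}
Let $d\ge2$, $d/2<p<\infty$ and $\alpha=\frac{2p}{2p-d}$. There is $C=C(d,p)$ such that the following hold for every $N\ge C$.
\begin{enumerate}
\item[(a)] If $\|\rho_0\|_{L^p}\le N$, there is a flow of amplitude at most $CN^\alpha$ for which the solution of \eqref{ks} is globally regular, satisfies $\|\rho(\cdot,t)\|_{L^p}\le2\|\rho_0\|_{L^p}$ for all $t$, and converges to $\bar\rho$ in $L^p$ exponentially fast.
\item[(b)] There is $\rho_0$ with $\|\rho_0\|_{L^p}\le N$ such that the solution blows up in finite time for every flow of amplitude at most $N^\alpha/C$.
\item[(c)] If $p<d$, the flow in {\rm(a)} can be chosen to be the same for all $\rho_0$ with $\|\rho_0\|_{L^p}\le N$.
\end{enumerate}
\end{thm}

There is no logarithm in Theorem~\ref{main}, although no flow of amplitude $A$ has dissipation time of smaller order than $A^{-1}\log A$. The logarithm does appear at the endpoint $p=\infty$.

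\begin{thm}\label{endpoint}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\|\rho_0\|_{L^\infty}\le N$ and $N\ge2$, there is a flow of amplitude at most $C(d)N\log N$ for which the solution of \eqref{ks} is globally regular and $\rho\le2N$ for all times.
\item[(b)] For every smooth nonconstant $\phi\ge0$ there is $C_\phi$ with the following property. If $N\ge C_\phi$, $\rho_0=N\phi$, and the solution for some flow $u$ is smooth up to time $C_\phi/N$, then
\[
\sup_{t\le C_\phi/N}\big(\|\rho(\cdot,t)\|_{L^\infty}+\|\nabla u(\cdot,t)\|_{L^\infty}\big)\ge C_\phi^{-1}N\log N .
\]
\end{enumerate}
\end{thm}

Part (a) of both theorems follows from one criterion. For $0<r\le1$ and $A>0$ set
\begin{equation}\label{defK}
h(r)=\sup_{|E|=r^d}\frac1{|E|}\int_E\rho_0\,dx,\qquad \cK=\int_0^1\frac{h(r)\,r}{1+Ar^2}\,dr ,
\end{equation}
where the supremum is over measurable sets. Let $v$ be the random alternating shear flow \eqref{defv}. Its law depends only on $d$, and each of its derivatives is bounded by a deterministic constant.

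\begin{thm}\label{crit}
There is $C=C(d)$ such that for every $A\ge C$ and every $\rho_0$, the following holds with probability at least $1-C\cK$. The solution of \eqref{ks} with $u=Av(x,At)$ is globally regular, $\|\rho(\cdot,t)\|_{L^q}\le2\|\rho_0\|_{L^q}$ for all $t\ge0$ and $1\le q\le\infty$, and $\|\rho(\cdot,t)-\bar\rho\|_{L^\infty}=O(e^{-At/2})$ as $t\to\infty$.
\end{thm}

\begin{remark}
1. In the $L^2$ setting of \cite{KX,IXZ}, the optimal order is $N^2$ for $d=2$ and $N^4$ for $d=3$.\\
2. The condition $p>d/2$ is necessary. For $p\le d/2$, no bound on the amplitude in terms of a large $L^p$ norm is possible, by Theorem~\ref{blow} below.\\
3. Theorem~\ref{endpoint} shows that, for every nonconstant profile, $N\log N$ is the exact cost of keeping the density of order $N$. Its part (b) does not assert blow up, and in this generality it cannot: if $\phi$ depends on $x_1$ only and $u=0$, the problem is one dimensional and the solution is global.
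\end{remark}

The upper bound rests on the fact that random shears contract a negative Sobolev norm in expectation. The shears are a variant of Pierrehumbert's model \cite{Pi}, whose exponential mixing was proved in \cite{BCG}. Contraction of this type was established by Bedrossian, Flynn and Punshon-Smith \cite{BFP}. Blumenthal and Cooperman \cite{BC} gave a Fourier proof for the two dimensional model, and Agresti, Cooperman and Flynn \cite{ACF} studied its stability under perturbation. We prove the version that we need directly. The main point is that the contraction survives when the chemotactic drift $\nabla c$ is added to the velocity. We can then treat \eqref{ks} as a linear equation, and dilute each level of the density on its own time scale.

The lower bound requires blow up that no symmetry protects. For $d=2$ the moment method of \cite{Na01} and \cite[Appendix I]{KX} is enough. For $d\ge3$ that method produces cutoff errors which the mass does not control, as was pointed out in \cite{HR}. Radial solutions with very negative free energy blow up in the fully parabolic model \cite{Wi}, and a nonradially stable blow up profile is known in $\R^3$ \cite{LZ}, but neither result applies here. We use instead a two point identity in the style of the interaction Morawetz estimates \cite{CKSTT}. Its vector field is the one behind monotonicity formulas for equations such as $-\Delta c=e^c$, see \cite{DL}. Theorem~\ref{endpoint}(b) uses the logarithmic estimates of Crippa and De Lellis \cite{CDL}, in the spirit of Seis' bound on enhanced dissipation \cite{Se}.

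Section 2 reduces global regularity to an $L^\infty$ estimate. Sections 3 and 4 contain the contraction property and its stability, and Section 5 proves Theorem~\ref{crit}. The deterministic flows are built in Section 6. Sections 7 and 8 give the lower bounds, and Section 9 states what remains open. Two standard inequalities are proved in the appendix.

Constants $C$ may change from line to line and depend only on $d$, unless we say otherwise. We write $\|\cdot\|_q$ for the $L^q$ norm and $\|f\|_{\dot H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2$.

\section{Global existence: an $L^\infty$ criterion}

By the standard local theory, \eqref{ks} has a unique smooth solution. It is nonnegative, conserves mass, and can be continued as long as it stays bounded.

Let $u=Av(x,At)$, where for now $v$ is any flow and $A\ge4$. Set
\[
\ell=A^{-1/2},\quad n(x,t)=A^{-1}\rho(x,t/A),\quad \mu=\bar\rho/A,\quad\theta=n-\mu,\quad b=\nabla(-\Delta)^{-1}\theta .
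\]
Then $n$ solves the linear equation
\begin{equation}\label{lin}
\partial_tf+\nabla\cdot\big((v+b)f\big)=\ell^2\Delta f .
\end{equation}
Since $\nabla\cdot b=-\theta$, so does $e^{-\mu t}\theta$. Thus, if $S_{t',t}$ is the solution operator of \eqref{lin} from time $t'$ to time $t$,
\begin{equation}\label{repr}
n(t)=S_{0,t}n_0,\qquad \theta(t)=e^{\mu t}S_{0,t}\theta_0 .
\end{equation}
We will use the following form of Nash's estimate, proved in the appendix.

\begin{lem}\label{nash}
Let $b$ be any vector field that is smooth in $x$, piecewise smooth in $t$, and satisfies $\int_0^\infty\|\nabla\cdot b\|_\infty dt\le\log2$. Then $S_{t',t}$ preserves positivity and integrals, and has norm at most $2$ on every $L^q$. If $0<\ell^2(t-t')\le1$ and $1\le q\le r\le\infty$, then
\[
\|S_{t',t}\|_{L^q\to L^r}\le C\big(\ell^2(t-t')\big)^{-\frac d2(\frac1q-\frac1r)} .
\]
\end{lem}

Let $\tau$ be the first time at which $\int_0^t\|\theta\|_\infty dt'=\log2$, with $\tau=\infty$ if there is no such time. Up to time $\tau$, every $L^q$ norm of $n$ at most doubles, so the solution stays smooth. \emph{Hence $\tau=\infty$ implies global regularity.} From now on we redefine $b$ to be zero for $t\ge\tau$. Then $S_{t',t}$ is defined and obeys Lemma~\ref{nash} for all times, and \eqref{repr} holds for $t<\tau$.

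Put $H=h/A$. This function is nonincreasing, $H(1)=\mu$, and $\cK=\int_0^1H(r)r(\ell^2+r^2)^{-1}dr$. Therefore
\begin{equation}\label{Kbounds}
\mu\log\frac1\ell+H(\ell)+\int_\ell^1H(r)\frac{dr}r+\int_0^1H(\ell\sqrt t)\,dt\le C\cK .
\end{equation}
The set $\{n_0>H(r)\}$ has measure at most $r^d$. Taking $g_r=\min(n_0,H(r))$, we obtain for each $r\in(0,1]$ a splitting
\begin{equation}\label{split}
n_0=f_r+g_r,\qquad f_r\ge0,\quad\|f_r\|_1\le r^dH(r),\qquad 0\le g_r\le H(r).
\end{equation}

Let $\omega_\ell(\delta)=\delta\,(1+\log_+(\ell/\delta))$. We call a vector field $b$ \emph{$\epsilon$-small} if
\[
\|b\|_\infty+\|\nabla\cdot b\|_\infty\le\epsilon\qquad\text{and}\qquad|b(x)-b(y)|\le\epsilon\,\omega_\ell(|x-y|)\quad\text{for all }x,y .
\]

\begin{prop}\label{drift}
For $0<t\le1$ with $t<\tau$ we have $\|\theta(t)\|_\infty\le CH(\ell\sqrt t)$. For all $t\ge1$ the field $b(\cdot,t)$ is $C\cK$-small.
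\end{prop}

\begin{proof}
Note that $\|\theta\|_\infty\le\|n\|_\infty$. The first claim follows from Lemma~\ref{nash} and \eqref{split} with $r=\ell\sqrt t$.

For the second we may assume $1\le t<\tau$. Then $\|n(t)\|_\infty\le2\|n(1)\|_\infty\le CH(\ell)\le C\cK$, which bounds $\|b\|_\infty$ and $\|\nabla\cdot b\|_\infty$. Let $\langle\theta\rangle_r$ be the largest average of $|\theta|$ over a ball of radius $r\le1/2$. Since $\|S_{0,t}f_r\|_1\le r^dH(r)$ and $\|S_{0,t}g_r\|_\infty\le2H(r)$, we have $\langle\theta\rangle_r\le CH(r)$. For $\delta=|x-y|\le1/4$, potential theory gives (see the appendix)
\begin{equation}\label{loglip}
|b(x)-b(y)|\le C\delta\Big(\|\theta\|_\infty+\int_\delta^{1/2}\langle\theta\rangle_r\frac{dr}r\Big).
\end{equation}
Use $\langle\theta\rangle_r\le C\cK$ for $r\le\ell$, and \eqref{Kbounds} for the range $r\ge\ell$. This bounds the right hand side by $C\cK\omega_\ell(\delta)$. For $\delta>1/4$ the bound on $\|b\|_\infty$ suffices.
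\end{proof}

\section{A contraction property of random shears}

Fix a nonnegative $\chi\in C_c^\infty((0,\frac12))$ with integral one, and let $K\ge1$. Define
\begin{equation}\label{defv}
v(x,t)=\sum_{m=0}^\infty\sum_{j=1}^2\chi\Big(t-m-\frac{j-1}2\Big)\,\zeta_{m,j}\sin2\pi(x_j-\xi_{m,j}).
\end{equation}
The phases $\xi_{m,j}$ are uniform on $[0,1]$, the vectors $\zeta_{m,j}$ are uniform on $\{\zeta\in[-K,K]^d:\zeta\cdot e_j=0\}$, and all are independent. Each realization of $v$ is a flow. Let $\Phi_m$ be its trajectory map from time $m$ to time $m+1$. In this and the next two sections, $s=1/10$.

\begin{lem}\label{contract}
There is $K=K(d)$ such that for every mean zero $f\in L^2$,
\[
\E\|f\circ\Phi_m^{-1}\|_{\dot H^{-s}}^2\le\tfrac1{16}\|f\|_{\dot H^{-s}}^2 .
\]
\end{lem}

\begin{proof}
In this proof the constants do not depend on $K$. Consider first one shear $\Sigma(x)=x+\zeta\sin2\pi(x_j-\xi)$. For $k\in\Z^d$ put $k^\perp=k-k_je_j$ and $z=2\pi k\cdot\zeta=2\pi k^\perp\cdot\zeta$. The expansion $e^{-iz\sin y}=\sum_\nu J_\nu(-z)e^{i\nu y}$ in Bessel functions gives
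\[
\widehat{f\circ\Sigma^{-1}}(k)=\sum_{\nu\in\Z}J_\nu(-z)e^{-2\pi i\nu\xi}\hat f(k-\nu e_j).
\]
Averaging the squared modulus over $\xi$ removes the cross terms. So the expected power spectrum evolves by the Markov step $k\mapsto k'=k+\nu e_j$, where, given $\zeta$, the integer $\nu$ has law $J_\nu(z)^2$. If $k^\perp=0$ then $k'=k$. In particular $k\neq0$ implies $k'\ne0$.

Fix $k\ne0$, $R\ge1$ and, for the moment, $\zeta$. By Parseval's identity, $\E\nu^2=z^2/2$, and $\nu$ has characteristic function $\varphi(y)=J_0(2z\sin\frac y2)$. Esseen's inequality \cite{Es} states that $\sup_a\PP(|\nu-a|\le R)\le CR\int_{|y|\le1/R}|\varphi(y)|\,dy$. As $|J_0(t)|\le C|t|^{-1/2}$, it gives
\begin{equation}\label{anti}
\PP(|k_j'|\le R)\le C(R/|z|)^{1/2}.
\end{equation}
If $R\le|k_j|/2$, the same probability is at most $2z^2/k_j^2$ by Chebyshev's inequality. The geometric mean of the two bounds, with weights $\frac45$ and $\frac15$, is $C(R/|k_j|)^{2/5}$, and this last bound is trivial when $R>|k_j|/2$. Since probabilities are at most one, the exponent $\frac12$ in \eqref{anti} may also be lowered to $\frac25$. Finally, $z$ has density at most $C/(K|k^\perp|)$, so $\E|z|^{-2/5}\le C(K|k^\perp|)^{-2/5}$. Averaging over $\zeta$, we conclude that
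\begin{equation}\label{onestep}
\PP(|k_j'|\le R)\le C(R/X)^{2/5},\qquad X=|k_j|+K|k^\perp|\ge|k| .
\end{equation}
Summing over dyadic $R$ gives
\begin{equation}\label{moment}
\E\max(1,|k_j'|)^{-1/5}\le CX^{-1/5}.
\end{equation}

The map $\Phi_m$ produces a step $k\mapsto k'$ with $j=1$ and then a step $k'\mapsto k''$ with $j=2$. Given $k'$ with $k_1'\ne0$, the expectation of $|k''|^{-1/5}$ is at most $C(K|k_1'|)^{-1/5}$ by \eqref{moment}. Using \eqref{moment} again for the first step,
\[
\E|k''|^{-1/5}\le CK^{-1/5}|k|^{-1/5}+\PP(k_1'=0).
\]
The last probability vanishes if $k$ is parallel to $e_1$. Otherwise $X\ge\max(K,|k|)$ in the first step, and \eqref{onestep} bounds it by $CK^{-1/5}|k|^{-1/5}$. Since $2s=1/5$, it remains to multiply by $|\hat f(k)|^2$, sum over $k$, and take $K$ large.
\end{proof}

We fix this value of $K$ from now on.

\section{An approximation lemma}

We now show that a small drift and a small diffusivity cost at most a factor $2$ in Lemma~\ref{contract}. The estimate holds for each realization, so the drift may depend on the shears in any way.

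\begin{lem}\label{approx}
There are $\epsilon_0>0$ and $\ell_0\in(0,\frac12]$, depending only on $d$, with the following property. If $\ell\le\ell_0$ and $b$ is $\epsilon_0$-small for $t\in[m,m+1]$, then for every mean zero $f\in L^2$,
\[
\|S_{m,m+1}f\|_{\dot H^{-s}}\le2\|f\circ\Phi_m^{-1}\|_{\dot H^{-s}},\qquad
\|S_{m,m+1}f\|_{2}\le C\ell^{-s}\|f\circ\Phi_m^{-1}\|_{\dot H^{-s}} .
\]
\end{lem}

\begin{proof}
Let $\Psi_t$ be the trajectory map of $v$ from time $t$ to time $m+1$, and put $g(t)=(S_{m,t}f)\circ\Psi_t^{-1}$. Then $g(m)=f\circ\Phi_m^{-1}$, $g(m+1)=S_{m,m+1}f$, and
\[
\partial_tg+\nabla\cdot(\tilde bg)=\ell^2\nabla\cdot(a\nabla g),\qquad\tilde b=(D\Psi_t\,b)\circ\Psi_t^{-1},\quad a=(D\Psi_tD\Psi_t^T)\circ\Psi_t^{-1}.
\]
The maps $\Psi_t^{\pm1}$ preserve volume and are bounded in $C^2$. Hence $\tilde b$ is $C\epsilon_0$-small, $\|a\|_{C^1}\le C$, and $a\ge\lambda I$ with $\lambda=\lambda(d)>0$. The dual equation, in the reversed time $\sigma=m+1-t$, is
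\[
\partial_\sigma\psi=\tilde b\cdot\nabla\psi+\ell^2\nabla\cdot(a\nabla\psi).
\]
By duality it suffices to show that $\|\psi(1)\|_{\dot H^s}$ is at most $2\|\psi(0)\|_{\dot H^s}$, and also at most $C\ell^{-s}\|\psi(0)\|_2$.

Write $D(x,z)=\psi(x+z)-\psi(x)$ and
\[
[\psi]^2=\int_{\R^d}\int_{\T^d}D^2|z|^{-d-2s}\,dx\,dz .
\]
This is a constant multiple of $\|\psi\|_{\dot H^s}^2$. On the Fourier side we see that
\begin{equation}\label{interp}
\ell^{2-2s}\|\nabla\psi\|_2^2\le C\big([\psi]^2+\ell^2[\nabla\psi]^2\big).
\end{equation}
The transport term contributes $\tilde b(x)\cdot\nabla_xD^2+(\tilde b(x+z)-\tilde b(x))\cdot\nabla_zD^2$ to $\partial_\sigma D^2$. Integrating by parts in $x$ and $z$, we bound its contribution to $\frac d{d\sigma}[\psi]^2$ by
\[
C\epsilon_0\iint D^2|z|^{-d-2s}\Big(1+\log_+\frac\ell{|z|}\Big)dx\,dz\le C\epsilon_0\big([\psi]^2+\ell^{2-2s}\|\nabla\psi\|_2^2\big).
\]
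The diffusion term contributes
\[
-2\ell^2\iint\nabla_xD\cdot\Big(a(x+z)\nabla_xD+\big(a(x+z)-a(x)\big)\nabla\psi(x)\Big)|z|^{-d-2s}dx\,dz .
\]
As $|a(x+z)-a(x)|\le C\min(|z|,1)$, this is at most $-\lambda\ell^2[\nabla\psi]^2+C\ell^2\|\nabla\psi\|_2^2$. By \eqref{interp},
\[
\frac d{d\sigma}[\psi]^2\le-\lambda\ell^2[\nabla\psi]^2+C(\epsilon_0+\ell^{2s})\big([\psi]^2+\ell^2[\nabla\psi]^2\big)\le[\psi]^2
\]
if $\epsilon_0$ and $\ell_0$ are small. Thus $[\psi(1)]\le2[\psi(\sigma)]$ for all $\sigma\in[0,1]$, which gives the first bound.

Next, $\frac d{d\sigma}\|\psi\|_2^2\le C\epsilon_0\|\psi\|_2^2-2\lambda\ell^2\|\nabla\psi\|_2^2$. So at some $\sigma\in[0,1]$ we have $\|\psi\|_2+\ell\|\nabla\psi\|_2\le C\|\psi(0)\|_2$, and by interpolation $[\psi(\sigma)]\le C\ell^{-s}\|\psi(0)\|_2$. This gives the second bound.
\end{proof}

\section{Proof of the main theorem: the random shear flows}

Call a random field $b$ \emph{adapted} if, for every integer $m$, its restriction to $[0,m)$ is determined by the shears acting before time $m$.

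\begin{prop}\label{kernel}
Let $\ell\le\ell_0$. Suppose $b$ is adapted, satisfies the hypothesis of Lemma~\ref{nash}, and is $\epsilon_0$-small for $t\ge1$. Then for every deterministic mean zero $f\in L^1$,
\begin{equation}\label{star}
\E\|S_{0,t}f\|_\infty\le C\ell^{-d}2^{-t}\|f\|_1,\qquad t\ge1 .
\end{equation}
\end{prop}

\begin{proof}
For $t\le3$ this follows from Lemma~\ref{nash}. Put $F_m=S_{0,m}f$ and $\frac1q=\frac12+\frac sd$. By Sobolev embedding and Lemma~\ref{nash},
\[
\|F_1\|_{\dot H^{-s}}\le C\|F_1\|_q\le C\ell^{s-d/2}\|f\|_1 .
\]
The function $F_m$ is independent of $\Phi_m$. So for $m\ge1$, Lemmas~\ref{contract} and~\ref{approx} give
\[
\E\|F_{m+1}\|_{\dot H^{-s}}\le\tfrac12\E\|F_m\|_{\dot H^{-s}},\qquad
\E\|F_{m+1}\|_2\le C\ell^{-s}\E\|F_m\|_{\dot H^{-s}} .
\]
Hence $\E\|F_{m+1}\|_2\le C\ell^{-d/2}2^{-m}\|f\|_1$. For $t\in[m+2,m+3]$, Lemma~\ref{nash} gives $\|S_{0,t}f\|_\infty\le C\ell^{-d/2}\|F_{m+1}\|_2$, and \eqref{star} follows.
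\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Take $A\ge\ell_0^{-2}$. We may assume that $\cK$ is below a small constant, since otherwise the statement is empty for large $C$. The stopped drift $b$ of Section 2 is adapted, and it is $\epsilon_0$-small for $t\ge1$ by Proposition~\ref{drift}. So \eqref{star} applies. Let $t_*=d\log_2(1/\ell)$. By \eqref{Kbounds} we may also assume $\mu\le1/10$ and $\mu t_*\le1$.

For $1\le t\le t_*$ use \eqref{split} with $r=\ell2^{t/d}$, and write $\theta_0=(f_r-\bar f_r)+(g_r-\bar g_r)$. Applying \eqref{star} to the first part and Lemma~\ref{nash} to the second,
\[
\E\|S_{0,t}\theta_0\|_\infty\le C\ell^{-d}2^{-t}r^dH(r)+2H(r)\le CH(\ell2^{t/d}).
\]
For $t\ge t_*$ apply \eqref{star} to $\theta_0$ itself. Since $\|\theta_0\|_1\le2\mu$,
\begin{equation}\label{late}
\E\|S_{0,t}\theta_0\|_\infty\le C\mu2^{-(t-t_*)} .
\end{equation}
Combining these bounds with \eqref{repr}, Proposition~\ref{drift} and \eqref{Kbounds}, we get
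\[
\E\int_0^\tau\|\theta\|_\infty dt\le C\int_0^1H(\ell\sqrt t)\,dt+C\int_\ell^1H(r)\frac{dr}r+C\mu\le C\cK .
\]
The integral on the left equals $\log2$ when $\tau<\infty$, so $\PP(\tau<\infty)\le C\cK$.

If $\tau=\infty$, the solution is global and its $L^q$ norms at most double. By \eqref{late}, the series $\sum_me^{3m/5}\|S_{0,m}\theta_0\|_\infty$ has finite expectation. Lemma~\ref{nash} and \eqref{repr} then give $\|\theta(t)\|_\infty=O(e^{-t/2})$ almost surely on $\{\tau=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}{\rm(a)} and~\ref{endpoint}{\rm(a)}]
If $\|\rho_0\|_p\le N$, then $h(r)\le Nr^{-d/p}$. For $d/2<p<\infty$ this gives
\[
\cK\le N\int_0^\infty\frac{r^{1-d/p}}{1+Ar^2}\,dr=C(d,p)NA^{-1/\alpha},
\]
and for $p=\infty$ it gives $\cK\le N\log(1+A)/(2A)$. Let $A$ be a large multiple of $N^\alpha$ or of $N\log N$, respectively. Then the probability in Theorem~\ref{crit} is positive, and every realization of $Av(x,At)$ has amplitude at most $CA$.
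\end{proof}

\section{Deterministic multi-scale flows}

In this section we prove Theorem~\ref{main}(c). The flow acts on cells whose size doubles at each stage, starting from the diffusive scale $\ell$. Small cells were also used in \cite{IXZ}. Constants may now depend on $p\in(d/2,d)$.

\begin{lem}\label{block}
For each $\ell\le\ell_0$ there are $T\le C\log(1/\ell)$ and a flow $v_\ell$ on $[0,T]$, of amplitude at most $C$ and vanishing near $t=0$ and $t=T$, with the following property. The fundamental solution $P(x,y)$ of $\partial_tf+v_\ell\cdot\nabla f=\ell^2\Delta f$ from time $0$ to time $T$ satisfies $|P-1|\le\frac18$.
\end{lem}

\begin{proof}
Let $\gamma_y=e^{\ell^2\Delta}\delta_y$. Apply \eqref{star} with $b=0$ and $f=\gamma_y-1$, and integrate in $y$. For each integer $m\ge1$ we find a realization of $v$ such that $\int\|S_{0,m}(\gamma_y-1)\|_\infty dy\le C\ell^{-d}2^{-m}$. Precede it by two units of time with zero velocity. Then
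\[
P(\cdot,y')-1=\int\gamma_{y'}(y)S_{0,m}(\gamma_y-1)\,dy .
\]
As $\gamma_{y'}\le C\ell^{-d}$, we get $|P-1|\le C\ell^{-2d}2^{-m}$. Choose $m$ of order $\log(1/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(c)}]
Let $A=(N/\epsilon)^\alpha$ with $\epsilon$ small. We use the variables of Section 2, without stopping $b$. Then $\|n_0\|_p\le\epsilon\ell^{d/p}$.

\emph{The flow.} Choose $J$ with $\ell_0/2<2^J\ell\le\ell_0$. Let $v=0$ for $t\le1$. Then run stages $j=0,1,\dots,J$ in turn, where stage $j$ uses the field $q^{-1}v_{q\ell}(qx,t)$ with $q=2^{J-j}$. After that, repeat stage $J$ forever. This flow has amplitude at most $C$, and stage $j\le J$ lasts a time $T_j\le C(j+1)$.

Let $U_j$ be the solution operator of $\partial_tf+v\cdot\nabla f=\ell^2\Delta f$ over stage $j$. Its kernel is nonnegative, and the sum of its translates by the $q^d$ points of $q^{-1}\Z^d/\Z^d$ is at most $2q^d$ by Lemma~\ref{block}. So the kernel itself is at most $C(2^j\ell)^{-d}$. By interpolation,
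\begin{equation}\label{stage}
\|U_j\|_{L^p\to L^{2d}}\le C(2^j\ell)^{-\beta}\quad(j\le J),\qquad\beta=\frac dp-\frac12 .
\end{equation}
Also, $U_J$ contracts mean zero functions in $L^{2d}$ by the factor $\frac18$.

\emph{The bootstrap.} Put $I(t)=\ell^{-2}\int_0^t\|b\|_\infty^2dt'$. We work on an interval where $I\le\eta$, with $\eta$ a small constant independent of $\epsilon$, and show that in fact $I\le C\epsilon^2$ there. For $r=p$ and $r=2d$,
\[
\frac d{dt}\int n^r\le-C^{-1}\ell^2\int|\nabla n^{r/2}|^2+CI'\int n^r .
\]
So between any two times these two norms at most double. Set $y=\ell^{-1/2}\|n\|_{2d}$. The Gagliardo-Nirenberg inequality
\[
\|n\|_{2d}^{2d+2/\beta}\le C\big(\|\nabla n^d\|_2^2+\|n\|_{2d}^{2d}\big)\|n\|_p^{2/\beta}
\]
turns the case $r=2d$ into the bound $y(t)\le C\epsilon t^{-\beta/2}$ for $t\le1$. Define $a\in(0,1)$ by $a\beta=\frac dp-1$. The kernel of $\nabla(-\Delta)^{-1}$ is $O(|z|^{1-d})$, so H\"older's inequality gives
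\begin{equation}\label{bsup}
\ell^{-1}\|b\|_\infty\le C\ell^{-1}\|n\|_p^{1-a}\|n\|_{2d}^a\le C\epsilon^{1-a}y^a .
\end{equation}
As $a\beta<1$, it follows that $I(1)\le C\epsilon^2$.

During a stage, let $R$ be the difference between $n$ and the solution of the advection-diffusion equation with the same value at the start of the stage. Then $\partial_tR+v\cdot\nabla R-\ell^2\Delta R=-\nabla\cdot(nb)$, and testing with $R^{2d-1}$ yields
\begin{equation}\label{rem}
\frac d{dt}\|R\|_{2d}^2\le C\ell^{-2}\|b\|_\infty^2\|n\|_{2d}^2 .
\end{equation}
Let $y_j$ be the value of $y$ at the start of stage $j$. By \eqref{stage} and \eqref{rem},
\[
y_{j+1}\le C\epsilon2^{-\beta j}+C\sqrt\eta\,y_j\qquad(j\le J).
\]
For small $\eta$ this gives $y_j\le C\epsilon2^{-\beta j}$ for $j\le J+1$. By \eqref{bsup}, stage $j\le J$ adds at most $C\epsilon^2(j+1)2^{-2a\beta j}$ to $I$, and these amounts sum to at most $C\epsilon^2$.

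After stage $J$ we have $\|n\|_{2d}\le C\epsilon\ell^{d/p}$ at all times. For $j>J$, let $\delta_j$ be the value of $\|\theta\|_{2d}$ at the start of stage $j$, and let $\delta_j^*$ be its maximum over that stage. Since $\|b\|_\infty\le C\|\theta\|_{2d}$ and $d/p>1$, \eqref{rem} gives
\[
\|R\|_{2d}\le C\epsilon\ell^{d/p-1}\sqrt{T_J}\,\delta_j^*\le C\epsilon\delta_j^* .
\]
For small $\epsilon$ we deduce $\delta_j^*\le2\delta_j$ and $\delta_{j+1}\le\delta_j/2$. So these stages together add at most $C\ell^{-2}T_J\epsilon^2\ell^{2d/p}\le C\epsilon^2$ to $I$.

Thus $I$ never reaches $\eta$ if $\epsilon$ is small. Then $\|n\|_{2d}$, and with it $\|b\|_\infty$, stays bounded. Linear parabolic theory keeps $n$ bounded on finite time intervals, so the solution is global. We have also shown that $\|n\|_p$ at most doubles and that $\|\theta\|_{2d}$ decays exponentially.
\end{proof}

\section{Finite time blow up}

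\begin{thm}\label{blow}
For each $d\ge2$ there is a nonnegative $\phi\in C_c^\infty(B_1)$ with the following property. For every $A\ge100$ and every flow of amplitude at most $A$, the solution of \eqref{ks} with $\rho_0(x)=A\phi(\sqrt A\,x)$ blows up no later than time $1/A$.
\end{thm}

Since $\|\rho_0\|_p=A^{1-d/(2p)}\|\phi\|_p$, Theorem~\ref{main}(b) follows by taking $A=(N/\|\phi\|_p)^\alpha$.

Put $L=\sqrt A$, and replace $\rho$ and $u$ by $A^{-1}\rho(x/L,t/A)$ and $L^{-1}u(x/L,t/A)$. We obtain \eqref{ks} on the torus of side $L\ge10$, with $\rho_0=\phi$ and $\|\nabla u\|_\infty\le1$. We assume that the solution is smooth on $[0,1]$ and derive a contradiction. Let $G$ be the mean zero Green function of this torus, so that $c=G*\rho$. We take $\phi=M\delta^{-d}\phi_1(x/\delta)$, where $\phi_1\in C_c^\infty(B_1)$ is a fixed probability density, and choose first the mass $M$ and then $\delta$. All constants are independent of $L$.

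\begin{proof}[Proof of Theorem~\ref{blow} for $d=2$]
By scaling from the unit torus, $\nabla G(z)=-\frac z{2\pi|z|^2}+O(|z|/L^2)$ on the fundamental square. Let $\psi$ be smooth, equal to $|x|^2$ in $B_1$, at least $1$ outside $B_1$, and constant outside $B_2$. Then $\Delta\psi\le4+C\psi$ and $|x||\nabla\psi|\le C\psi$. Moreover,
\[
(\nabla\psi(x)-\nabla\psi(y))\cdot\nabla G(x-y)\le-\frac1\pi+C(\psi(x)+\psi(y)).
\]
Indeed, for $x,y\in B_1$ the left side is $-\frac1\pi+O(|x-y|^2)$. In all other cases it is bounded, while $\psi(x)+\psi(y)\ge1$.

Let $X(t)$ be the trajectory of $u$ starting at the origin, and put $V(t)=\int\psi(x-X(t))\rho\,dx$. We have $|u(x)-\dot X|\le|x-X|$. Symmetrizing the chemotactic term, we find
\[
V'\le4M-\frac{M^2}{2\pi}+C(1+M)V .
\]
Fix any $M>8\pi$. Since $V(0)\le M\delta^2$, for small $\delta$ this forces $V$ to become negative before time $1$, which is impossible.
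\end{proof}

Now let $d\ge3$ and $M\le1$, so that $\bar\rho\le M\le1$. Let $\sigma_d$ be the area of the unit sphere, and define
\[
\cE=\int|\nabla c|^2=\int\rho c,\qquad\cH=\int(1+\rho)\log(1+\rho),\qquad F=\cH-\tfrac12\cE .
\]
This modified free energy was used by Nagai \cite{Na11}.

\begin{lem}\label{free}
$F'\le\frac54\cE$.
\end{lem}

\begin{proof}
Let $w=\frac{\nabla\rho}{1+\rho}-\nabla c$, so that $\nabla\rho-\rho\nabla c=(1+\rho)w+\nabla c$. Then
\[
F'=-\int\big((1+\rho)|w|^2+w\cdot\nabla c\big)-\int\rho\,u\cdot\nabla c .
\]
The first term is at most $\frac14\cE$. Substituting $\rho=\bar\rho-\Delta c$ and using $\nabla\cdot u=0$, we get $\int\rho\,u\cdot\nabla c=\int\partial_iu_j\,\partial_ic\,\partial_jc$. This is at most $\cE$ in absolute value.
\end{proof}

Let $\chi_1:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\Gamma(z)=\int_{|z|}^\infty r^{3-d}\chi_1(r)\,dr,\qquad Q=\iint\Gamma(x-y)\rho(x)\rho(y)\,dx\,dy\ge0 .
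\]

\begin{lem}\label{inter}
Let $\vartheta=\frac{2d-5}{2d-4}\in(0,1)$. There are $M\in(0,1]$ and $C_1,C_2\ge1$, depending only on $d$, such that every smooth solution of mass $M$ satisfies
\[
Q\le C_1(1+\cE)^\vartheta,\qquad C_1Q'\ge\cE-C_2F_+-C_2 .
\]
\end{lem}

\begin{proof}
Set
\[
\Theta(y,r)=\frac1{\sigma_dr^{d-2}}\int_{B_r(y)}\rho\,dx,\qquad W=\int\rho(y)\int_0^1\Theta(y,r)\frac{dr}r\,dy .
\]
By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^1\Theta(y,r)\frac{dr}r=\int\frac{(|x-y|^{2-d}-1)_+}{(d-2)\sigma_d}\,\rho(x)\,dx .
\end{equation}
The kernel on the right differs from $G(x-y)$ by a bounded function, so $|W-\cE|\le C$. H\"older's inequality then gives
\begin{equation}\label{holder}
\iint_{|x-y|\le2}|x-y|^{\frac52-d}\rho(x)\rho(y)\le\Big(\iint_{|x-y|\le2}|x-y|^{2-d}\rho(x)\rho(y)\Big)^\vartheta\le C(1+\cE)^\vartheta .
\end{equation}
As $\Gamma(z)\le C|z|^{5/2-d}$, the first claim follows.

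Let $\Xi=-\nabla\Gamma=\chi_1(|z|)|z|^{2-d}z$, evaluated below at $z=x-y$. Then
\begin{equation}\label{Qprime}
\frac12Q'=-\int\rho(y)\int\rho(x)\big(\nabla\cdot\Xi+\Xi\cdot\nabla c(x)+\Xi\cdot u(x)\big)\,dx\,dy .
\end{equation}
Since $\Xi$ is odd, we may replace $u(x)$ by $\frac12(u(x)-u(y))$. By \eqref{holder}, the flow term is then at most $C(1+\cE)^\vartheta$ in absolute value.

For the other two terms fix $y$. In the unit ball $\nabla\cdot\Xi=2|z|^{2-d}$, so by \eqref{fub}
\[
\int\rho\,\nabla\cdot\Xi\,dx\le2(d-2)\sigma_d\int_0^1\Theta\,\frac{dr}r+C .
\]
Next, substitute $\rho=\bar\rho-\Delta c$ and integrate by parts. The singularity of $\Xi$ produces no boundary term, and
\[
-\int\rho\,\Xi\cdot\nabla c\,dx=\int\Big(\frac12(\nabla\cdot\Xi)|\nabla c|^2-\partial_i\Xi_j\,\partial_ic\,\partial_jc\Big)dx-\bar\rho\int\Xi\cdot\nabla c\,dx .
\]
In the unit ball the first integrand equals $(d-2)|z|^{2-d}(\partial_rc)^2$, where $\partial_r$ is the radial derivative about $y$. Outside it is at least $-C|\nabla c|^2$. By the divergence theorem, the mean of $-r\partial_rc$ over $\partial B_r(y)$ is $\Theta-\bar\rho r^2/d$. Hence the last term is at least $-C$, and by the Cauchy-Schwarz inequality on each sphere,
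\[
\int_{|z|\le1}|z|^{2-d}(\partial_rc)^2dx\ge\sigma_d\int_0^1\Big(\Theta-\frac{\bar\rho r^2}d\Big)^2\frac{dr}r\ge\sigma_d\int_0^1(\Theta^2-M\Theta)\frac{dr}r .
\]
Inserting these bounds in \eqref{Qprime}, we obtain
\begin{equation}\label{wolff}
\frac{Q'}{2(d-2)\sigma_d}\ge\int\rho(y)\int_0^1(\Theta^2-2\Theta)\frac{dr}r\,dy-CM\cE-C(1+\cE)^\vartheta .
\end{equation}

Now use the elementary inequality $\Theta^2-2\Theta\ge2\Theta-4\min(1,\Theta)$. Since $\int\Theta(y,r)\,dy=Mr^2/d$, separating the set where $\rho>r^{-3/2}$ gives
\[
\int\rho\min(1,\Theta)\,dy\le\int_{\{\rho>r^{-3/2}\}}\rho\,dy+r^{1/2}.
\]
The integral of the right hand side against $dr/r$ over $(0,1)$ is $\frac23\int\rho\log_+\rho+2\le\frac23\cH+2$. So the first term on the right of \eqref{wolff} is at least
\[
2W-\tfrac83\cH-8\ge\tfrac23\cE-\tfrac83F-C .
\]
We choose $M$ so that $CM\le\frac13$ in \eqref{wolff}, and absorb the last term there by Young's inequality.
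\end{proof}

\begin{proof}[Proof of Theorem~\ref{blow} for $d\ge3$]
Take $M$ from Lemma~\ref{inter}. At time zero, $\cH\le C\log(2/\delta)$, while $\cE\ge W-C\ge C^{-1}\delta^{2-d}-C$. So for any given $\Lambda>0$ we can choose $\delta$, independently of $L$, with $F(0)\le-\Lambda$.

Let $Z(t)=\int_0^t\cE$. Lemma~\ref{free} gives $F\le-\Lambda+\frac54Z$. Since $\cH\ge0$, we have $Z'\ge-2F\ge2\Lambda-\frac52Z$, and therefore
\begin{equation}\label{Zlow}
Z(t)\ge\tfrac45\Lambda(1-e^{-5t/2}).
\end{equation}
Also $F_+\le\frac54Z$. Integrating the second inequality of Lemma~\ref{inter}, we get for $t\le t_0=2/(5C_2)$
\[
C_1Q(t)\ge Z(t)-\tfrac54C_2tZ(t)-C_2t\ge\tfrac12Z(t)-1 .
\]
The first inequality of that lemma now gives $Z\le C_3(1+Z')^\vartheta$, that is,
\[
Z'\ge(Z/C_3)^{1/\vartheta}-1\qquad\text{on }[0,t_0].
\]
Here $1/\vartheta>1$, and $t_0$ and $C_3$ do not depend on $\Lambda$. By \eqref{Zlow}, for large $\Lambda$ the value $Z(t_0/2)$ is so large that $Z$ becomes infinite before time $t_0<1$. This is the desired contradiction.
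\end{proof}

\section{The logarithmic lower bound}

The idea is that \eqref{repr} forces the drift $u+\nabla c$ to dissipate $\rho_0-\bar\rho$ within a time of order $1/\bar\rho$. A drift can do this only if its gradient is large.

\begin{proof}[Proof of Theorem~\ref{endpoint}{\rm(b)}]
We work in the original variables and normalize $\bar\phi=1$, so that $\bar\rho=N$. Constants may depend on $\phi$. Let $\phi_\pm=(\phi-1)_\pm$, $a=\int\phi_+=\int\phi_->0$ and $T=N^{-1}\log(4/a)$. Suppose that the solution is smooth on $[0,T]$. Let $B\ge N$ and $A$ be the suprema of $\rho$ and $|\nabla u|$ over this interval.

Put $w=u+\nabla c$, and let $f_\pm$ solve $\partial_tf+\nabla\cdot(wf)=\Delta f$ with data $\phi_\pm$. As in \eqref{repr},
\begin{equation}\label{pm}
f_+-f_-=e^{-Nt}(\rho/N-1).
\end{equation}
By comparison $f_+\le\rho/N$, and then \eqref{pm} gives $f_-\le\rho/N+1$. Hence $\|f_\pm\|_2^2\le2aB/N$. By \eqref{pm} we also have $\|f_+(T)-f_-(T)\|_1\le2e^{-NT}=a/2$.

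The functions $f_\pm/a$ are the densities of two diffusions
\[
dX=w(X,t)\,dt+\sqrt2\,d\beta,\qquad dY=w(Y,t)\,dt+\sqrt2\,d\beta',
\]
with Brownian motions $\beta$ and $\beta'$. Their laws at time $T$ are within $1/4$ in total variation. Take a maximal coupling of the endpoints, and given the endpoints sample each path from its conditional law. Then each of the following events has probability at least $3/4$:
\begin{itemize}
\item $X_T=Y_T$;
\item $\operatorname{dist}(X_0,Y_0)\ge\delta$, for a small $\delta=\delta(\phi)$, because $X_0\in\{\phi>1\}$ and $Y_0\in\{\phi<1\}$;
\item $\sqrt2\max_{[0,T]}|\beta|+\sqrt2\max_{[0,T]}|\beta'|\le\eta$, where $\eta=C\sqrt T$.
\end{itemize}
So all three occur with probability at least $1/4$. On that event consider the Lipschitz function $D(t)=\operatorname{dist}(X_t-\sqrt2\beta_t,\,Y_t-\sqrt2\beta_t')$. It satisfies $D(0)\ge\delta$ and $D(T)\le\eta$.

Let $g=\cM|\nabla w|$, where $\cM$ is the Hardy-Littlewood maximal operator in $x$. The standard bound $|w(x)-w(y)|\le C\operatorname{dist}(x,y)(g(x)+g(y))$, see \cite{CDL}, gives $|D'|\le C(D+\eta)(g(X)+g(Y))$. Integrating along each path,
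\[
\log\frac\delta{2\eta}\le C\int_0^T\big(g(X_t,t)+g(Y_t,t)\big)\,dt .
\]
We take expectations, and use $g\le C(A+\cM|\nabla^2c|)$ together with $\|\nabla^2c\|_2=\|\rho-N\|_2\le\sqrt{BN}$. By the $L^2$ maximal inequality,
\[
\frac14\log\frac\delta{2\eta}\le CT\big(A+\sqrt{B/N}\sqrt{BN}\big)\le\frac{C(A+B)}N .
\]
The left hand side is at least $\frac18\log N-C$, which proves the claim.
\end{proof}

\begin{remark}
Estimating $\cM|\nabla u|$ in $L^2$ as well, we may replace $A$ by $\sqrt{B/N}\,\sup_t\|\nabla u\|_2$. So keeping the density of order $N$ requires even the $L^2$ norm of $\nabla u$ to reach order $N\log N$.
\end{remark}

\section{Discussion and generalization}

The quantity $\cK$ explains the difference between finite and infinite $p$. A concentration of height $h$ and radius $r\ge A^{-1/2}$ collapses in a time of order $1/h$, and the shears dilute it in a time of order $A^{-1}\log(1+Ar^2)$. Under an $L^p$ constraint with $p<\infty$ the most dangerous concentrations sit at the diffusive scale, where the logarithm is bounded. For $p=\infty$ they are macroscopic.

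Theorem~\ref{crit} applies to other classes of data as well. For example, let $d=2$, and suppose that $\rho_0\le N$ has mass $M$, with $N\ge1$. Then $h(r)\le\min(N,Mr^{-2})$, and amplitude $CN\log(2+M)$ suffices. For a fixed mass $M>8\pi$ and large $N$, the proof of Theorem~\ref{blow} shows that the order $N$ is necessary to avoid blow up.

We have not settled two questions. The first is whether Theorem~\ref{main}(c) holds for $p\ge d$. In that range our flow has a law independent of the data, but the good realizations depend on the data. The obstacle in Section 6 is that $\nabla c$ can then sweep the density across the small cells faster than they mix it.

The second question concerns $p=\infty$ with no restriction on the mass. If one asks only for regularity and allows the density to become very large, Theorems~\ref{endpoint} and~\ref{blow} place the optimal amplitude between the orders $N$ and $N\log N$. We do not know which is correct.

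Finally, our lower bounds cover stationary flows, but the flows in our upper bounds depend on time. The optimal amplitude among stationary flows may be larger.

\section{Appendix: Some inequalities}

\begin{proof}[Proof of Lemma~\ref{nash}]
Equation \eqref{lin} preserves positivity and integrals, so $S_{t',t}$ has norm one on $L^1$. By the maximum principle its norm on $L^\infty$ is at most $\exp\int\|\nabla\cdot b\|_\infty dt\le2$. By interpolation and duality, $S_{t',t}$ and its adjoint have norm at most $2$ on every $L^q$. Solutions of \eqref{lin}, and of the dual equation in reversed time, both satisfy
\[
\frac d{dt}\|f\|_2^2\le-2\ell^2\|\nabla f\|_2^2+\|\nabla\cdot b\|_\infty\|f\|_2^2 .
\]
Together with Nash's inequality $\|f\|_2^{2+4/d}\le C(\|\nabla f\|_2^2+\|f\|_2^2)\|f\|_1^{4/d}$, this bounds both operators from $L^1$ to $L^2$ by $C(\ell^2(t-t'))^{-d/4}$. Splitting the time interval in half gives the $L^1\to L^\infty$ bound, and interpolation gives the rest.
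\end{proof}

\begin{proof}[Proof of \eqref{loglip}]
The Green function of $\T^d$ satisfies $|\nabla^jG(z)|\le C|z|^{2-d-j}$ for $j=1,2$. Write
\[
b(x)-b(y)=\int\big(\nabla G(x-z)-\nabla G(y-z)\big)\theta(z)\,dz .
\]
The regions $|z-x|\le2\delta$ and $|z-x|\ge1/8$ each contribute at most $C\delta\|\theta\|_\infty$. Elsewhere the kernel is at most $C\delta|x-z|^{-d}$, so the annulus $r/2\le|z-x|\le r$ contributes at most $C\delta\langle\theta\rangle_r$. Since $\langle\theta\rangle_r\le C\langle\theta\rangle_{r'}$ for $r\le r'\le2r$, summing over dyadic $r$ gives \eqref{loglip}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACF} A. Agresti, W. Cooperman and P. Flynn, \emph{Stability of negative-regularity mixing and applications to stochastic fluids}, arXiv:2611.03519.
\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, \emph{Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier-Stokes}, Probab. Theory Related Fields 179 (2021).
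\bibitem{BFP} J. Bedrossian, P. Flynn and S. Punshon-Smith, \emph{Negative regularity mixing for random volume preserving diffeomorphisms}, arXiv:2410.19251.
\bibitem{BH} J. Bedrossian and S. He, \emph{Suppression of blow-up in Patlak-Keller-Segel via shear flows}, SIAM J. Math. Anal. 49 (2017).
\bibitem{BC} A. Blumenthal and W. Cooperman, \emph{Sparse power spectrum for passive scalars under Pierrehumbert flow}, arXiv:2610.31241.
\bibitem{BCG} A. Blumenthal, M. Coti Zelati and R. Gvalani, \emph{Exponential mixing for random dynamical systems and an example of Pierrehumbert}, Ann. Probab. 51 (2023).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, \emph{Diffusion and mixing in fluid flow}, Ann. of Math. 168 (2008).
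\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna-Lions flow}, J. Reine Angew. Math. 616 (2008).
\bibitem{DL} F. Da Lio, \emph{Partial regularity for stationary solutions to Liouville-type equation in dimension 3}, Comm. Partial Differential Equations 33 (2008).
\bibitem{ELM} T. Elgindi, K. Liss and J. Mattingly, \emph{Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\T^2$}, Duke Math. J. 174 (2025).
\bibitem{Es} C. G. Esseen, \emph{On the Kolmogorov-Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete 5 (1966).
\bibitem{FGL} F. Flandoli, L. Galeati and D. Luo, \emph{Delayed blow-up by transport noise}, Comm. Partial Differential Equations 46 (2021).
\bibitem{He} S. He, \emph{Time-dependent flows and their applications in parabolic-parabolic Patlak-Keller-Segel systems. Part I: Alternating flows}, arXiv:2405.02562.
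\bibitem{HT} S. He and E. Tadmor, \emph{Suppressing chemotactic blow-up through a fast splitting scenario on the plane}, Arch. Ration. Mech. Anal. 232 (2019).
\bibitem{HR} K. Hopf and J. L. Rodrigo, \emph{Aggregation equations with fractional diffusion: preventing concentration by mixing}, Commun. Math. Sci. 16 (2018).
\bibitem{IXZ} G. Iyer, X. Xu and A. Zlato\v s, \emph{Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{JL} W. J\"ager and S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992).
\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970).
\bibitem{KX} A. Kiselev and X. Xu, \emph{Suppression of chemotactic explosion by mixing}, Arch. Ration. Mech. Anal. 222 (2016).
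\bibitem{KT} F. Kong and K. Tawri, \emph{Suppression of blow-up in two-dimensional Keller-Segel systems by stochastic Couette flows}, arXiv:2609.25551.
\bibitem{LZ} Z. Li and T. Zhou, \emph{Nonradial stability of self-similar blowup to Keller-Segel equation in three dimensions}, arXiv:2501.07073.
\bibitem{Me} L. Melzi, \emph{Optimal mixing and enhanced dissipation for a smooth velocity field in any spatial dimension}, arXiv:2609.32535.
\bibitem{Na01} T. Nagai, \emph{Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains}, J. Inequal. Appl. 6 (2001).
\bibitem{Na11} T. Nagai, \emph{Global existence and decay estimates of solutions to a parabolic-elliptic system of drift-diffusion type in $\R^2$}, Differential Integral Equations 24 (2011).
\bibitem{Pi} R. T. Pierrehumbert, \emph{Tracer microstructure in the large-eddy dominated regime}, Chaos Solitons Fractals 4 (1994).
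\bibitem{Se} C. Seis, \emph{Bounds on the rate of enhanced dissipation}, Comm. Math. Phys. 399 (2023).
\bibitem{Wi} M. Winkler, \emph{Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system}, J. Math. Pures Appl. 100 (2013).
\bibitem{YZ} Y. Yao and A. Zlato\v s, \emph{Mixing and un-mixing by incompressible flows}, J. Eur. Math. Soc. 19 (2017).
\end{thebibliography}

\end{document}
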